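\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\Cs}{\mathcal{C}_s}
\newcommand{\Hone}{\mathcal{H}^1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title[Polygonal approximation in $s$-fractional mass]{A short proof of the polygonal approximation of $1$-currents with finite $s$-fractional mass}
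\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the approximation theorem of Cicalese, Heilmann, Kubin, Onoue, and Ponsiglione: every compactly supported, divergence-free $C^1$ field in $\R^d$ is a limit of finite sums of equally weighted closed polygonal curves, with convergence of both the mass and the $s$-fractional mass.

The geometric construction of the curves is replaced by the Hahn--Banach theorem and a shortest path potential. The argument applies to every compactly supported, divergence-free measure with finite fractional mass, and it keeps the curves in any given neighborhood of the support.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Line singularities, such as dislocations and vortex filaments, carry long-range energies that depend on their orientation. Motivated by these models and by the theory of fractional perimeters, Cicalese, Heilmann, Kubin, Onoue, and Ponsiglione introduced in \cite{CHKOP} the $s$-fractional mass. For $s\in(0,1)$ and for an oriented curve $\gamma$ in $\R^d$ with unit tangent $\tau$, it reads
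\begin{equation}\label{eq:curves}
M_s(\gamma)=\int_\gamma\int_\gamma\frac{\tau(x)\cdot\tau(y)}{|x-y|^s}\,d\Hone(x)\,d\Hone(y),
\end{equation}
and it extends to compactly supported $1$-currents through the Fourier transform.

Our purpose is to simplify the proof of their main result, the approximation theorem \cite[Theorem 5.1]{CHKOP}. Given $\psi\in C^1_c(\R^d,\R^d)$ with $\dv\psi=0$ and weights $\delta_n\to0$, this theorem provides measures $\mu_n$, each equal to $\delta_n$ times a finite sum of closed polygonal curves, such that
\begin{equation}\label{eq:goal}
\mu_n\overset{*}{\rightharpoonup}\psi,\qquad |\mu_n|(\R^d)\to\|\psi\|_{L^1},\qquad M_s(\mu_n)\to M_s(\psi).
\end{equation}
In Theorem \ref{thm:main} we prove this statement with $\psi$ replaced by any compactly supported, divergence-free measure with finite fractional mass. In Corollary \ref{cor:currents} we recover the version for currents of possibly infinite mass \cite[Corollary 5.3]{CHKOP}.

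The proof in \cite{CHKOP} builds on a construction by Fortuna and Garroni \cite{FG}. It covers the support of $\psi$ with small cubes, discretizes the flux through each face by a lattice, matches the lattice points along thin tubes, and adds two further families of segments to deal with the unmatched points. The errors are controlled through three small parameters, and a linear growth bound on $|\mu_n|$ takes care of the singularity of the kernel. The first two limits in \eqref{eq:goal} can also be approached through Smirnov's decomposition theorem \cite{Smirnov}, as asserted by Bourgain and Brezis \cite{BB} and carried out by Goodman, Hernandez, and Spector \cite{GHS} with the law of large numbers. These two limits, however, do not imply the third one: a triangle scaled by $r$ and weighted by $r^{s/2-1}$ has vanishing mass as $r\to0$, while its fractional mass stays constant.

We obtain the three limits at once, without constructing the curves. The weighted sums of closed polygonal curves with total weighted length at most $\|\psi\|_{L^1}$ form a convex set, and $M_s^{1/2}$ is a norm. By the Hahn--Banach theorem, $\psi$ lies in the closure of this set provided that every continuous linear functional which is bounded by the length on closed polygonal curves is at most $\|\psi\|_{L^1}$ on $\psi$. We check this in Proposition \ref{prop:dual}: after mollification, such a functional is a vector field that differs from a gradient by at most $1$, and gradients are orthogonal to $\psi$. It then only remains to round the weights down. No result of \cite{CHKOP}, and no decomposition or polyhedral approximation theorem for currents, is used.

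The ingredients of this argument are classical. The use of convex separation to study cycles goes back at least to Sullivan \cite{Sullivan}. Our potential is the shortest path potential of a network without negative cycles, which also appears in Rockafellar's work on cyclical monotonicity \cite{Rockafellar} and, as the action potential, in that of Ma\~n\'e \cite{Mane}. Smoothing such a potential and testing it against a closed measure is a standard device in weak KAM theory (see \cite{CIPP,FS}), where the counterpart of the first two limits in \eqref{eq:goal} is the fact that closed measures are holonomic (see \cite[Theorem 31]{Bernard} and \cite{Bangert}). More recently, Arroyo-Rabasa, Nobili, and Violo \cite{ANV} have used Arens--Eells duality to produce polygonal paths with prescribed boundary. Our contribution is the observation that the duality argument can be run directly in the norm $M_s^{1/2}$, so that the singular kernel only has to be integrated on a single segment.

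\vskip15pt

\noindent{\bf Notation of the paper.}
We fix $s\in(0,1)$ and $d\ge2$; for $d=1$ a compactly supported, divergence-free field is zero. We identify $1$-forms with vector fields and $1$-currents with $\R^d$-valued distributions. Thus $\partial T=0$ means that $T(\nabla\varphi)=0$ for all $\varphi\in C_c^\infty(\R^d)$. A current has finite mass if it is a finite $\R^d$-valued Radon measure $\mu$, and $|\mu|$ is then its total variation. We write $T^z$ for the translate of $T$ by $z\in\R^d$. We fix a nonnegative $\rho\in C_c^\infty(B_1(0))$ with integral $1$ and set $\rho_\e(x):=\e^{-d}\rho(x/\e)$. The dot product is extended bilinearly to $\C^d$.

For $a,b\in\R^d$, the symbol $[a,b]$ stands both for the segment from $a$ to $b$ and for the current
\[
[a,b](\omega):=\int_0^1\omega(a+t(b-a))\cdot(b-a)\,dt.
\]
A polygonal curve $\gamma$ in $U\subset\R^d$ is a finite list of points $x_0,\dots,x_k$ with $[x_{j-1},x_j]\subset U$ for all $j$. It is closed if $x_k=x_0$. Its current and its length are
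\[
[\gamma]:=\sum_{j=1}^k[x_{j-1},x_j],\qquad \ell(\gamma):=\sum_{j=1}^k|x_j-x_{j-1}|.
\]
The mass of $[\gamma]$ is at most $\ell(\gamma)$. Empty sums are allowed and are equal to zero.

\section{The $s$-fractional mass and its elementary properties}

The Fourier transform of a finite measure is $\widehat\mu(\xi):=\int e^{-ix\cdot\xi}\,d\mu(x)$. More generally, the Fourier transform of a compactly supported $1$-current $T$ is a smooth function $\widehat T\colon\R^d\to\C^d$. We set
\[
d\nu(\xi):=(2\pi)^{-d}c(s,d)\,|\xi|^{s-d}\,d\xi,\qquad c(s,d):=2^{d-s}\pi^{\frac d2}\frac{\Gamma(\frac{d-s}{2})}{\Gamma(\frac s2)}.
\]
Since $|\xi|^{s-d}$ is integrable on the unit ball and bounded outside it, every bounded function in $L^2(\R^d)$ belongs to $L^2(\nu)$. The following definition is the one given in \cite{CHKOP}.

\begin{definition}[$s$-fractional mass]\label{def:mass}
We denote by $\Cs$ the real vector space of compactly supported $1$-currents $T$ such that
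\[
M_s(T):=\int_{\R^d}|\widehat T|^2\,d\nu<+\infty,
\]
and we equip it with the norm $\|T\|_s:=M_s(T)^{1/2}$.
\end{definition}

The link with \eqref{eq:curves} is the classical formula for the Riesz energy \cite[Lemma 12.12]{Mattila}: for every nonnegative Radon measure $\lambda$ with compact support,
\begin{equation}\label{eq:riesz}
\iint\frac{d\lambda(x)\,d\lambda(y)}{|x-y|^s}=\int_{\R^d}|\widehat\lambda|^2\,d\nu.
\end{equation}
By polarization, \eqref{eq:riesz} extends to real linear combinations of such measures with finite energy. Applying it to each component, we see that Definition \ref{def:mass} agrees with the double integral \eqref{eq:curves} on weighted sums of polygonal curves.

\begin{lemma}\label{lem:basic}
The following properties hold.
\begin{itemize}
\item[(i)] $C^1_c(\R^d,\R^d)\subset\Cs$. Every segment belongs to $\Cs$, and $M_s([a,b])=\frac{2|b-a|^{2-s}}{(1-s)(2-s)}$.
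\item[(ii)] If $T\in\Cs$, then $T^z\to T$ in $\Cs$ as $z\to0$, and $T*\rho_\e\to T$ in $\Cs$ as $\e\to0$.
\item[(iii)] If $T_n\to T$ in $\Cs$, then $T_n(\omega)\to T(\omega)$ for all $\omega\in C_c^\infty(\R^d,\R^d)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The Fourier transform of a field in $C_c^1$ is bounded and square integrable. Moreover, \eqref{eq:riesz} gives $M_s([a,b])=\int_0^L\int_0^L|t-t'|^{-s}\,dt\,dt'$ with $L=|b-a|$.

(ii) The two operations multiply $\widehat T(\xi)$ by $e^{-iz\cdot\xi}$ and by $\widehat\rho(\e\xi)$, respectively. These factors have modulus at most $1$ and tend to $1$ pointwise, so dominated convergence applies.

(iii) By the Parseval and Cauchy--Schwarz formulas, for all $S\in\Cs$ we have
\[
|S(\omega)|=(2\pi)^{-d}\left|\int\widehat S(\xi)\cdot\widehat\omega(-\xi)\,d\xi\right|\le C(s,d)\,\|S\|_s\left(\int|\widehat\omega|^2|\xi|^{d-s}\,d\xi\right)^{\frac12}.\qedhere
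\]
\end{proof}

Next we show that mollification turns a continuous linear functional on $\Cs$ into a vector field.

\begin{lemma}\label{lem:field}
Let $\Lambda\colon\Cs\to\R$ be linear and continuous, and let $\e>0$. Then there is a bounded continuous field $\omega_\e\colon\R^d\to\R^d$ such that, for every $\mu\in\Cs$ with finite mass,
\begin{equation}\label{eq:field}
\int\rho_\e(z)\,\Lambda(\mu^z)\,dz=\int\omega_\e\cdot d\mu.
\end{equation}
\end{lemma}

\begin{proof}
The map $T\mapsto\widehat T$ embeds $\Cs$ isometrically into $L^2(\nu;\C^d)$, viewed as a real Hilbert space. Hence $\Lambda(T)=\re\int\widehat T\cdot g\,d\nu$ for some $g\in L^2(\nu;\C^d)$. Both $\widehat{\rho_\e}\,g$ and $\widehat\mu\cdot g$ are products of two functions in $L^2(\nu)$, so they are $\nu$-integrable. Therefore the field
\[
\omega_\e(x):=\re\int e^{-ix\cdot\xi}\,\widehat{\rho_\e}(\xi)\,g(\xi)\,d\nu(\xi)
\]
is bounded and continuous, and by Fubini's theorem both sides of \eqref{eq:field} equal $\re\int\widehat{\rho_\e}\,\widehat\mu\cdot g\,d\nu$.
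\end{proof}

\section{Linear functionals bounded by the length}

In this section we prove the dual form of the approximation theorem.

\begin{proposition}\label{prop:dual}
Let $U\subset\R^d$ be open, and let $\Lambda\colon\Cs\to\R$ be a continuous linear functional such that
\begin{equation}\label{eq:loops}
\Lambda([\gamma])\le\ell(\gamma)\qquad\text{for every closed polygonal curve $\gamma$ in $U$.}
\end{equation}
Then $\Lambda(\mu)\le|\mu|(\R^d)$ for every $\mu\in\Cs$ with finite mass, $\supp\mu\subset U$, and $\partial\mu=0$.
\end{proposition}

\begin{proof}
Step 1: {\it The shortest path potential.}
Choose a base point in each connected component of $U$. For $x\in U$ set
\[
u(x):=\inf_\sigma\big\{\ell(\sigma)-\Lambda([\sigma])\big\},
\]
where $\sigma$ ranges over the polygonal curves in $U$ from the base point of the component of $x$ to $x$. Such curves exist, so $u(x)<+\infty$. Fix a polygonal curve $\sigma'$ in $U$ from $x$ back to the base point. Applying \eqref{eq:loops} to $\sigma$ followed by $\sigma'$, we get $u(x)\ge\Lambda([\sigma'])-\ell(\sigma')>-\infty$.

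Appending a segment to $\sigma$ shows that
\begin{equation}\label{eq:segment}
\Lambda([x,y])+u(y)-u(x)\le|y-x|\qquad\text{whenever }[x,y]\subset U.
\end{equation}
Exchanging $x$ and $y$, we find $|u(y)-u(x)|\le|y-x|+\|\Lambda\|\,\|[x,y]\|_s$ for such segments. Thus $u$ is continuous, by Lemma \ref{lem:basic}(i).

\smallskip
\noindent Step 2: {\it Averaging over translations.}
Let $0<2\e<\dist(\supp\mu,\R^d\setminus U)$ and let $\omega_\e$ be given by Lemma \ref{lem:field}. The function $u_\e(x):=\int\rho_\e(z)u(x+z)\,dz$ is well defined and smooth in the $\e$-neighborhood of $\supp\mu$. Let $x\in\supp\mu$, let $v$ be a unit vector, and let $0<h<\e$. We apply \eqref{eq:segment} to the segments $[x+z,x+hv+z]\subset U$, $|z|\le\e$, and integrate against $\rho_\e(z)\,dz$. By \eqref{eq:field}, applied to $[x,x+hv]$, the result is
\[
\int_0^h\omega_\e(x+tv)\cdot v\,dt+u_\e(x+hv)-u_\e(x)\le h.
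\]
Dividing by $h$ and letting $h\to0$, we get $(\omega_\e(x)+\nabla u_\e(x))\cdot v\le1$. Since $v$ is arbitrary,
\[
|\omega_\e+\nabla u_\e|\le1\qquad\text{on }\supp\mu.
\]
Near $\supp\mu$ the function $u_\e$ coincides with a test function, so $\partial\mu=0$ gives $\int\nabla u_\e\cdot d\mu=0$. Using \eqref{eq:field} once more, we obtain
\[
\int\rho_\e(z)\,\Lambda(\mu^z)\,dz=\int(\omega_\e+\nabla u_\e)\cdot d\mu\le|\mu|(\R^d).
\]
By Lemma \ref{lem:basic}(ii), the left-hand side tends to $\Lambda(\mu)$ as $\e\to0$.
\end{proof}

\section{Approximation theorem}

We can now prove the main result. We first approximate in the norm of $\Cs$ by closed polygonal curves with arbitrary weights, and then round the weights down to multiples of $\delta_n$. The total weighted length never exceeds the mass of the limit, so the convergence of the masses follows from lower semicontinuity.

\begin{theorem}\label{thm:main}
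Let $\mu\in\Cs$ have finite mass and satisfy $\partial\mu=0$. Let $U$ be an open set containing $\supp\mu$, and let $\delta_n>0$ with $\delta_n\to0$.

Then there are closed polygonal curves $\gamma_n^1,\dots,\gamma_n^{N(n)}$ in $U$ such that the measures $\mu_n:=\delta_n\sum_{i=1}^{N(n)}[\gamma_n^i]$ satisfy
\begin{equation}\label{eq:strong}
\delta_n\sum_{i=1}^{N(n)}\ell(\gamma_n^i)\le|\mu|(\R^d)\quad\text{for all }n,\qquad M_s(\mu_n-\mu)\to0.
\end{equation}
As a consequence,
\begin{equation}\label{eq:three}
\mu_n\overset{*}{\rightharpoonup}\mu\ \text{ as measures},\qquad|\mu_n|(\R^d)\to|\mu|(\R^d),\qquad M_s(\mu_n)\to M_s(\mu).
\end{equation}
In particular, \eqref{eq:goal} can be achieved for every $\psi\in C^1_c(\R^d,\R^d)$ with $\dv\psi=0$.
\end{theorem}

\begin{proof}
Set $m:=|\mu|(\R^d)$. If $m=0$ we take $\mu_n=0$, so we assume $m>0$.

\smallskip
\noindent Step 1: {\it Approximation with arbitrary weights.}
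Let $\mathcal K\subset\Cs$ be the convex set of all finite sums $\sum_j\theta_j[\gamma_j]$, where the $\gamma_j$ are closed polygonal curves in $U$ and
\[
\theta_j\ge0,\qquad\sum_j\theta_j\,\ell(\gamma_j)\le m.
\]
We claim that $\mu$ belongs to the closure of $\mathcal K$ in $\Cs$. Otherwise, the Hahn--Banach theorem gives a continuous linear functional $\Lambda$ and a number $c$ with $\sup_{\mathcal K}\Lambda<c<\Lambda(\mu)$. Since $0\in\mathcal K$ we have $c>0$, and after rescaling $\Lambda$ we may take $c=m$. If $\gamma$ is a closed polygonal curve in $U$ of positive length, then $\frac{m}{\ell(\gamma)}[\gamma]\in\mathcal K$, and hence $\Lambda([\gamma])\le\ell(\gamma)$. This inequality is trivial if $\ell(\gamma)=0$. Proposition \ref{prop:dual} now yields $\Lambda(\mu)\le m$, a contradiction.

\smallskip
\noindent Step 2: {\it Rounding the weights.}
Let $\mathcal K_n$ be the set of all finite sums $\delta_n\sum_i[\gamma^i]$, where the $\gamma^i$ are closed polygonal curves in $U$ and $\delta_n\sum_i\ell(\gamma^i)\le m$. Given $P=\sum_j\theta_j[\gamma_j]$ as in Step 1, we take $\lfloor\theta_j/\delta_n\rfloor$ copies of each $\gamma_j$. This produces an element of $\mathcal K_n$ whose distance from $P$ in $\Cs$ is at most $\delta_n\sum_j\|[\gamma_j]\|_s$. Therefore
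\[
\limsup_{n\to\infty}\,\dist(\mu,\mathcal K_n)\le\inf_{P\in\mathcal K}\|\mu-P\|_s=0.
\]
Choosing $\mu_n\in\mathcal K_n$ with $\|\mu_n-\mu\|_s\le\dist(\mu,\mathcal K_n)+\frac1n$, we obtain \eqref{eq:strong}.

\smallskip
\noindent Step 3: {\it Conclusion.}
Since $\mu_n\to\mu$ in $\Cs$, the norms converge, that is, $M_s(\mu_n)\to M_s(\mu)$. By Lemma \ref{lem:basic}(iii) and the bound $|\mu_n|(\R^d)\le m$, we have $\mu_n\overset{*}{\rightharpoonup}\mu$ as measures. The same bound and the lower semicontinuity of the total variation give $|\mu_n|(\R^d)\to m$. This proves \eqref{eq:three}. The last assertion is the case $\mu=\psi\,dx$, which is admissible by Lemma \ref{lem:basic}(i).
\end{proof}

The next two remarks show that the curves can be chosen simple, without repetitions, and independently of $s$.

\begin{remark}[Simple curves without overlaps]\label{rem:simple}
Subdivide a closed polygonal curve so that any two of its edges either coincide up to orientation or meet at most at a common endpoint. Then split it at repeated vertices as long as this is possible. Each resulting piece is either a simple closed curve or carries the zero current, as $[a,b]+[b,a]$ does. Discarding the latter pieces does not change the current and does not increase the length. Hence the curves $\gamma^i_n$ can be taken simple, and then, in the notation of \cite{CHKOP},
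\[
\mu_n=\sum_{i=1}^{N(n)}\delta_n\frac{\dot\gamma_n^i}{|\dot\gamma_n^i|}\,\Hone\lfloor_{\gamma_n^i}.
\]
For fixed $n$, now translate these curves one after the other. A translate of $\gamma_n^i$ shares a nondegenerate segment with one of the previous curves only if the translation vector lies in a finite union of lines. It meets one of them only if the vector lies in a finite union of $2$-planes. Thus arbitrarily small translations make the pairwise intersections finite, and empty if $d\ge3$. By Lemma \ref{lem:basic}(ii) we can do this inside $U$ and with an error of at most $\frac1n$ in $\Cs$. This preserves \eqref{eq:strong}, and hence \eqref{eq:three}.
\end{remark}

\begin{remark}[One sequence for all exponents]
Suppose in addition that $\mu\in\mathcal C_t$ for all $t\in(0,1)$, as is the case for $\mu=\psi\,dx$. Set $E_t(\eta):=\int|\widehat\eta|^2|\xi|^{t-d}\,d\xi$. The sets $\mathcal K_n$ do not depend on the exponent. Therefore, by Step 2, if $t_n\uparrow1$ slowly enough there are $\mu_n\in\mathcal K_n$ with $E_{t_n}(\mu_n-\mu)\to0$. For $0<t\le t_n$ and $0<r<1$, splitting the integral at $|\xi|=r$ gives
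\[
E_t(\mu_n-\mu)\le C(t,d)\,m^2r^t+r^{-1}E_{t_n}(\mu_n-\mu).
\]
Letting $n\to\infty$ and then $r\to0$, we see that this single sequence satisfies \eqref{eq:strong} and \eqref{eq:three} for every exponent in $(0,1)$.
\end{remark}

Finally, we remove the assumption of finite mass.

\begin{corollary}\label{cor:currents}
Let $T\in\Cs$ satisfy $\partial T=0$. Let $U$ be an open set containing $\supp T$, and let $\delta_n>0$ with $\delta_n\to0$. Then there are closed polygonal curves $\gamma_n^1,\dots,\gamma_n^{N(n)}$ in $U$ such that $\mu_n:=\delta_n\sum_{i=1}^{N(n)}[\gamma_n^i]$ satisfies $M_s(\mu_n-T)\to0$. In particular, $\mu_n\to T$ in the sense of currents and $M_s(\mu_n)\to M_s(T)$.
\end{corollary}

\begin{proof}
Let $\mathcal Z_n$ be the set of all finite sums $\delta_n\sum_i[\gamma^i]$, where the $\gamma^i$ are closed polygonal curves in $U$. For small $\e$, the current $T*\rho_\e$ is a smooth divergence-free field with compact support in $U$. Applying Theorem \ref{thm:main} to it, we get
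\[
\limsup_{n\to\infty}\,\dist(T,\mathcal Z_n)\le\|T-T*\rho_\e\|_s.
\]
By Lemma \ref{lem:basic}(ii) the right-hand side vanishes as $\e\to0$, so there are $\mu_n\in\mathcal Z_n$ converging to $T$ in $\Cs$. The last assertion follows from Lemma \ref{lem:basic}(iii) and the continuity of the norm.
\end{proof}

\section*{Conclusions}

We have derived the approximation theorem of \cite{CHKOP} from convex separation and from the inequality \eqref{eq:segment} for a shortest path potential. The regularity of the field plays no role, and the kernel enters the proof only through Lemmas \ref{lem:basic} and \ref{lem:field}.

The argument is not constructive: it gives no bound on the number of edges of the curves, and no rate of convergence. It would be interesting to find the optimal decay of $M_s(\mu_n-\psi)$ in terms of $\delta_n$ when $\psi$ is smooth. Another question concerns $k$-currents with $k\ge2$, for which a fractional mass is suggested in \cite{CHKOP}. Shortest paths are specific to $k=1$, so the potential $u$ would have to be replaced by a $(k-1)$-form obtained in a different way.

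\begin{thebibliography}{99}

\bibitem{ANV}
A.~Arroyo-Rabasa, F.~Nobili, and I.~Y.~Violo.
Divergence-free concentrations come from vanishing sequences.
Preprint, arXiv:2609.24767, 2026.

\bibitem{Bangert}
V.~Bangert.
Minimal measures and minimizing closed normal one-currents.
{\em Geom. Funct. Anal.}, 9:413--427, 1999.

\bibitem{Bernard}
P.~Bernard.
Young measures, superposition and transport.
{\em Indiana Univ. Math. J.}, 57:247--275, 2008. Numbering as in arXiv:math/0701451.

\bibitem{BB}
J.~Bourgain and H.~Brezis.
New estimates for the Laplacian, the div--curl, and related Hodge systems.
{\em C. R. Math. Acad. Sci. Paris}, 338:539--543, 2004.

\bibitem{CHKOP}
M.~Cicalese, T.~Heilmann, A.~Kubin, F.~Onoue, and M.~Ponsiglione.
A notion of $s$-fractional mass for $1$-currents in higher codimension.
{\em Math. Ann.}, 2025, doi:10.1007/s00208-025-03282-8. Statements and proofs are quoted from arXiv:2403.03901.

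\bibitem{CIPP}
G.~Contreras, R.~Iturriaga, G.~P.~Paternain, and M.~Paternain.
Lagrangian graphs, minimizing measures and Ma\~n\'e's critical values.
{\em Geom. Funct. Anal.}, 8:788--809, 1998.

\bibitem{FS}
A.~Fathi and A.~Siconolfi.
Existence of $C^1$ critical subsolutions of the Hamilton--Jacobi equation.
{\em Invent. Math.}, 155:363--388, 2004.

\bibitem{FG}
M.~Fortuna and A.~Garroni.
Homogenization of line tension energies.
arXiv:2304.12132, 2023.

\bibitem{GHS}
J.~Goodman, F.~Hernandez, and D.~Spector.
Two approximation results for divergence free measures.
{\em Port. Math.}, 81:247--264, 2024.

\bibitem{Mane}
R.~Ma\~n\'e.
Lagrangian flows: the dynamics of globally minimizing orbits.
{\em Bol. Soc. Brasil. Mat. (N.S.)}, 28:141--153, 1997.

\bibitem{Mattila}
P.~Mattila.
{\em Geometry of Sets and Measures in Euclidean Spaces}.
Cambridge University Press, 1995.

\bibitem{Rockafellar}
R.~T.~Rockafellar.
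Characterization of the subdifferentials of convex functions.
{\em Pacific J. Math.}, 17:497--510, 1966.

\bibitem{Smirnov}
S.~K.~Smirnov.
Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows.
{\em Algebra i Analiz}, 5(4):206--238, 1993.

\bibitem{Sullivan}
D.~Sullivan.
Cycles for the dynamical study of foliated manifolds and complex manifolds.
{\em Invent. Math.}, 36:225--255, 1976.

\end{thebibliography}

\end{document}
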